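# THE SADDLE POINT OF THE DOPED HUBBARD MODEL AT WEAK COUPLING

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

A functional integral treatment of an ordered fermion system starts from the saddle point of lowest action. For the half-filled Hubbard model this is the Néel state, and Schulz [1] obtained the effective action for slow rotations around it. For small $U$ and finite doping he described the saddle point as an insulating array of domain walls, which gradually becomes a sinusoidal spin-density wave, and he left the corresponding action open. Here I bound the static action for arbitrary fields, without a gradient expansion. The bound solves the unrestricted saddle point (Hartree–Fock) problem near half-filling to leading order as $U\to0$. In this limit the domain wall picture fails: the carriers collect in paramagnetic regions inside an undoped antiferromagnet.

On the square lattice, with $U>0$, the Hamiltonian in particle–hole symmetric form is

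$$\mathcal H=-t\sum_{\langle rr'\rangle\sigma}(a^\dagger_{r\sigma}a_{r'\sigma}+h.c.)+U\sum_r(\hat n_{r\uparrow}-\tfrac12)(\hat n_{r\downarrow}-\tfrac12).\tag{1}$$

Let $h$ be the hopping operator, with dispersion $\varepsilon_k=-2t(\cos k_1+\cos k_2)$. All one-particle operators will be periodic, with an arbitrary even period on which no estimate depends. A bar denotes the average over sites, and $\int dk$ the average over the Brillouin zone. I write $\mathrm{Tr}A=\frac12\overline{\mathrm{tr}A_{rr}}$ and $\|A\|^2=\mathrm{Tr}A^\dagger A$. By Bloch's theorem Tr is an average of normalized traces of finite matrices, so the usual matrix inequalities apply.

A Hartree–Fock state is a density matrix $0\le\gamma\le1$. With $\gamma_{rr}=\frac12(1+d_r+\boldsymbol s_r\cdot\boldsymbol\sigma)$, its doping is $\delta=\overline d$ and its energy per site is

$$e[\gamma]=2\,\mathrm{Tr}\,h\gamma+\tfrac U4\,\overline{d^2-\boldsymbol s^2}.\tag{2}$$

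Let $e(\delta)$ be the infimum over all states and periods at fixed $\delta$. The mean fields are

$$\boldsymbol m_r=-\tfrac U2\boldsymbol s_r=(-1)^r\boldsymbol n_r,\qquad M_r=|\boldsymbol m_r|,\qquad v_r=\tfrac U2d_r.\tag{3}$$

The quasiparticle Hamiltonian is $H+v$, where $H=h+\Phi$ and $\Phi=\boldsymbol m\cdot\boldsymbol\sigma$. A Néel state has $v=0$, a constant $\boldsymbol n$ of length $\Delta$, and energy $e_N$, with

$$\frac1U=\int\frac{dk}{2E_k},\qquad E_k=\sqrt{\varepsilon_k^2+\Delta^2},\qquad e_N=\frac{\Delta^2}U-\int dk\,E_k.\tag{4}$$

For small $U$ one has $\Delta\simeq32t\,e^{-2\pi\sqrt{t/U}}$ [2]. I define

$$\xi=\frac t\Delta,\qquad\rho_0=\frac{\ln\xi}{2\pi^2t},\qquad\delta_c=\sqrt2\,\rho_0\Delta,\qquad z=\frac{|\delta|}{\delta_c}.\tag{5}$$

Two statements will be proved for $U/t\to0$.

**I. Energy.** *For every small $\eta>0$ and all sufficiently small $U/t$, every state satisfies*

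$$e[\gamma]-e_N\ge(2^{-1/2}-\eta)\,\Delta|\delta|,\tag{6}$$

*with equality only for the Néel states. These are therefore the only ground states at chemical potential $|\mu|\le(2^{-1/2}-\eta)\Delta$. The constant is sharp, and*

$$e(\delta)-e_N=(1+o(1))\,\rho_0\Delta^2\times\begin{cases}z&\text{uniformly for }0\le z\le1,\\ \frac12(1+z^2)&\text{for fixed }z>1.\end{cases}\tag{7}$$

**II. Structure.** *Consider any states with $e[\gamma]-e_N=(1+o(1))(e(\delta)-e_N)$. For fixed $z>1$ they have $\overline{M^2}=o(\Delta^2)$. For $0<z\le1$, where $z$ may tend to zero arbitrarily fast, the following holds.*

*(a) The amplitude is concentrated at two values: $\overline{\min(M,|M-\Delta|,\Delta)^2}=o(z\Delta^2)$. The fraction of sites with $M<\Delta/2$ is $z(1+o(1))$.*

*(b) Uniformly for lattice vectors $|j|\le\xi$, one has $\overline{|\boldsymbol n_{r+j}-\boldsymbol n_r|^2}=o(\xi|\delta|\Delta^2)$.*

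*(c) Every subinterval of $[-\Delta,\Delta]$ that is free of spectrum of $H+v$ has length $o(\Delta)$.*

For fixed $0<z<1$, property (a) excludes sinusoidal waves and uniform spirals. Property (c) excludes insulators with a gap of order $\Delta$. For walls of width $O(\xi)$ and spacing $\Lambda\gtrsim\xi$, the average in (b) is at least of order $\Delta^2\xi/\Lambda$. The number $|\delta|\Lambda$ of carriers per unit length of wall must then diverge, whereas it is of order one in the usual stripes [3].

Bach, Lieb and Solovej [4] solved the unrestricted problem at half-filling. The closest result at finite doping is due to Charlier, Langmann and Lenells [5]. They compare uniform paramagnetic, ferromagnetic and Néel states, and prove that within this class the doping jumps from $0$ to approximately $\delta_c$ at $\mu\simeq\Delta/\sqrt2$ (see [6] for related earlier work). They consider it likely that more complicated states take over in this interval. Unrestricted calculations at moderate $U$ do find stripes [3,7]. Statements I and II remove the restriction and show that no structure gains energy at leading order.

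The reason is the van Hove singularity. Most of the density of states belongs to slow electrons, whose coherence length is much shorter than $\xi$ and which see only the local amplitude. The remaining fast electrons will be shown to cost more than $\Delta/\sqrt2$ per carrier in any texture.

## STATIC EFFECTIVE ACTION

From (2) and (3),

$$e[\gamma]-\mu\delta=\frac{\overline{M^2+v^2}}U+\mathrm{Tr}(H-\mu)(2\gamma-1)\ge F_\mu[\boldsymbol m]+\frac{\overline{v^2}}U,\tag{8}$$

where $F_\mu=\overline{M^2}/U-\mathrm{Tr}|H-\mu|$. This is the zero-temperature action of [1], per site and unit time, for a static spin field and vanishing charge field.

Time reversal takes $H_+=H$ into $H_-=h-\Phi$, and conjugation by $(-1)^r$ takes $H_-$ into $-H$. The spectrum of $H$ is therefore symmetric, and for $\mu\ge0$

$$\mathrm{Tr}|H-\mu|=\mathrm{Tr}|H|+\mathrm{Tr}(\mu-|H|)_+ .$$

Let $\langle A\rangle_k$ be the spin-averaged expectation value per site in the plane waves $\psi_{k\sigma}$, and let $\|A\|_k^2=\langle A^\dagger A\rangle_k$. Since $\langle H^2\rangle_k=\varepsilon_k^2+\overline{M^2}$, the gap equation gives the identity

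$$F_\mu-e_N=\int dk\,(T_k-B_k),\qquad T_k=\frac{\langle(|H|-E_k)^2\rangle_k}{2E_k},\qquad B_k=\langle(\mu-|H|)_+\rangle_k.\tag{9}$$

Here $T=\int dk\,T_k$ is the cost of the field at half-filling, and $B=\int dk\,B_k$ is the gain from the levels it puts into the gap. The use of both signs of $\Phi$ goes back to [4,8], and weighted squares of this kind are familiar from BCS theory [9].

From now on I set $\Delta=1$, so that weak coupling means $t\to\infty$. The letters $c,C$ denote positive constants, whose dependence on parameters is shown by subscripts. Inside the band the density of states is

$$\rho(\varepsilon)=\frac{\ln(t/|\varepsilon|)+O(1)}{2\pi^2t}.\tag{10}$$

In particular (4) gives $U\rho_0\to0$.

The aim of this section is the following bound. *For every $\eta>0$ and all sufficiently large $t$, all fields and all $0\le\mu\le0.72$ satisfy*

$$F_\mu[\boldsymbol m]-e_N\ \ge\ \rho_0\,\overline{V_\mu(\min(M,2))}+c\,G-\eta\,T.\tag{11}$$

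The gradient term and the potential are

$$G=\frac1t\sum_q|\boldsymbol n_q|^2\min(1,t^2|q|^2),\qquad V_\mu(M)=M^2\ln M+\tfrac12(1-M^2)-I_\mu(M).\tag{12}$$

Here $\boldsymbol n_r=\sum_q\boldsymbol n_qe^{iqr}$ with $q\in(-\pi,\pi]^2$, and $I_\mu(M)=\int d\varepsilon\,(\mu-\sqrt{\varepsilon^2+M^2})_+$. Because the error is proportional to $T$, the bound remains useful for arbitrarily dilute defects.

### Preliminaries

Let $\Pi$ project on $|H|\le0.8$. For $|\lambda|\le0.8$ and $E\ge1$ one has $(E-|\lambda|)^2/2E\ge E/50$. Hence

$$B_k\le\langle\Pi\rangle_k\le50\,T_k/E_k.\tag{13}$$

For $\theta\ge0$ let $P_\pm$ project on $|H_\pm|<\theta$, and put $\Gamma_\pm=\mathrm{sgn}(H_\pm)(1-P_\pm)$, with $\mathrm{sgn}\,0=1$. Define

$$S=\tfrac12(\Gamma_++\Gamma_-),\qquad D=\tfrac12(\Gamma_+-\Gamma_-),\qquad N=\tfrac12(P_++P_-),$$

and, with $K=\sqrt{h^2+1}$, let $a=S-hK^{-1}$ and $b=D-\Phi K^{-1}$. One has

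$$(|H_\pm|-E)^2=(E\Gamma_\pm-H_\pm)^2+(E^2-2E|H_\pm|)P_\pm .$$

Let $X$ be a set of momenta invariant under $k\to-k$. I use the same letter for its projection and write $T_X=\int_Xdk\,T_k$. By time reversal $H_+$ and $H_-$ give the same $T_X$. Averaging over the two signs therefore gives

$$T_X+\mathrm{Tr}\,X|H|P_+=\frac12\int_Xdk\,E_k\left(\|a\|_k^2+\|b\|_k^2+\langle N\rangle_k\right).\tag{14}$$

To divide up the Brillouin zone I write $k=(x+y+\pi,\,x-y)$, with $x,y$ uniformly distributed modulo $2\pi$. Then $\varepsilon_k=-4t\sin x\sin y$. The coherence length $\ell_k$ of an electron is defined as follows, and the inequality is Taylor's formula:

$$\ell_k=\sqrt t+t(|\sin x|+|\sin y|),\qquad|\varepsilon_{k+q}-\varepsilon_k|\le C(\ell_k|q|+\ell_k^2|q|^2).\tag{15}$$

For $R\ge2$ and $0<\kappa\le1/4$ the slow, fast and high-energy regions are

$$X_s=\{|\varepsilon_k|\le R,\ \ell_k\le\kappa t\},\quad X_f=\{|\varepsilon_k|\le R,\ \ell_k>\kappa t\},\quad X_h=\{|\varepsilon_k|>R\}.$$

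They are invariant under $k\to-k$ and under translation by $Q=(\pi,\pi)$. Their contributions to $T$ and $B$ carry the indices $s,f,h$.

A shell $\{|\varepsilon_k|\le R,\ \ell\le\ell_k\le2\ell\}$ has measure at most $CR/t$. Indeed, for $\ell\ge2\sqrt t$ the larger of $|\sin x|,|\sin y|$ lies between $\ell/4t$ and $2\ell/t$, so the smaller is at most $R/\ell$. For $\ell<2\sqrt t$ both are at most $4/\sqrt t$. It follows that $|X_f|\le C_{R,\kappa}/t$. With (10) this gives, for bounded $\phi$,

$$\Big|\int_{X_s}dk\,\phi(\varepsilon_k)-\rho_0\int_{-R}^Rd\varepsilon\,\phi(\varepsilon)\Big|\le\frac{C_{R,\kappa}}t\sup|\phi|.\tag{16}$$

In this section $o(T)$ means a quantity bounded in modulus by $\eta T$, where $\eta$ is independent of the field and of $\mu$, and tends to zero when first $t\to\infty$, then $\kappa\to0$, and then $R\to\infty$.

### Stiffness at Half-Filling

Take $\theta=0$, so that $\Gamma_\pm^2=1$ and $SD+DS=0$. Consider matrix elements between two momenta $k,k'$, with $E=E_k\le E'=E_{k'}$. Self-adjointness of $D$ and the anticommutation relation give, respectively,

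$$\Big(\frac1E-\frac1{E'}\Big)\Phi_{k'k}=(b_{kk'})^\dagger-b_{k'k},$$

$$\Big(\frac\varepsilon E+\frac{\varepsilon'}{E'}\Big)\Big(\frac{\Phi_{k'k}}E+b_{k'k}\Big)=-(Da)_{k'k}-((Da)_{kk'})^\dagger.$$

Subtracting $\varepsilon/E$ times the first equation from the second isolates $(\varepsilon+\varepsilon')\Phi_{k'k}/EE'$. With the normalized Hilbert–Schmidt norm on spin matrices, this gives

$$\frac{(\varepsilon+\varepsilon')^2}{EE'^2}|\Phi_{k'k}|^2\le CE\left(|(Da)_{k'k}|^2+|b_{k'k}|^2\right)+CE'\left(|(Da)_{kk'}|^2+|b_{kk'}|^2\right).$$

Now sum over $k,k'\in X$, where $X$ is also invariant under translation by $Q$. One has $\|Da\|_k\le\|a\|_k$ and $\Phi_{k+Q+q,k}=\boldsymbol n_q\cdot\boldsymbol\sigma$. Equation (14) then yields

$$\sum_q|\boldsymbol n_q|^2J_X(q)\le CT_X,\qquad J_X(q)=\int_{k,\,k+q\in X}dk\,\frac{(\varepsilon_k-\varepsilon_{k+q})^2}{E_<E_>^2},\tag{17}$$

where $E_<$ and $E_>$ are the smaller and the larger of $E_k,E_{k+q}$.

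The vector $q$ shifts $(x,y)$ by $(\alpha,\beta)$. By symmetry one may assume $\alpha\ge\beta\ge0$. Then $\alpha+\beta\le\pi$ and $\alpha\ge|q|/2$. There are two cases.

If $t\alpha\le1$, keep only the region $0<x<1/t$, $\pi/8<y<\pi/4$. There $E_>\le C$ and $|\varepsilon_k-\varepsilon_{k+q}|\ge ct\alpha$, so the contribution is at least $ct\alpha^2$.

If $t\alpha>1$, keep the region $-\alpha/2<x<0$, $0<y<\pi/4$. There $\varepsilon_k$ and $\varepsilon_{k+q}$ have opposite signs. The integrand is therefore at least $\varepsilon_k^2/E_k^3\ge cu^2/(1+u)^3$, with $u=t|x|y$. Putting $u_0=\pi t\alpha/8$, the contribution is at least

$$\frac ct\int_0^{u_0}du\,\frac{u^2}{(1+u)^3}\ln\frac{u_0}u\ \ge\ \frac ct\ln^2(1+t\alpha).$$

The part with $y>\pi/8$ alone gives at least $c/t$.

In both cases $y>\pi/8$ implies $\ell_k,\ell_{k+q}>t/3$, so that neither momentum is slow. Taking for $X$ first the whole zone and then $X_f\cup X_h$, I obtain

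$$T\ge\frac ct\sum_q|\boldsymbol n_q|^2\ln^2(1+t|q|),\qquad T_f+T_h\ge cG.\tag{18}$$

For $|q|\xi\ll1$ the first expression has the form of the gradient term of the sigma model of [1]. As a lower bound it holds for all wavelengths and amplitudes.

### Slow Electrons

Fix $k$, and let $p_j$ be the lattice heat kernel with Fourier transform $\hat p_q=\exp[-\ell_k^2(2-\cos q_1-\cos q_2)]$. This is a probability distribution. For a periodic function $u$ put

$$A_k[u]=\sum_jp_j\,\overline{|u_{r+j}-u_r|^2}=2\sum_q(1-\hat p_q)|u_q|^2,$$

and write $A_k=A_k[\boldsymbol n]$. The weight $1-\hat p_q$ is bounded above and below by constant multiples of $\min(1,\ell_k^2|q|^2)$. Summing over dyadic shells gives

$$\int_{X_s}dk\,(1-\hat p_q)\le\frac{CR}t\ln(1+\kappa^2t^2|q|^2).$$

By treating $u\le\kappa^{-1/2}$ and $u\ge\kappa^{-1/2}$ separately, one finds $\ln(1+\kappa^2u^2)\le C\ln^2(1+u)/\ln(1/\kappa)$. Thus (18) implies

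$$\int_{X_s}dk\,A_k\le\frac{CR\,T}{\ln(1/\kappa)}.\tag{19}$$

The quantity $A_k$ controls the error of a local approximation. Let $\omega_r=\sqrt{\varepsilon_k^2+M_r^2}$. For a complex function $f$ with even and odd parts $f_e,f_o$, define the multiplication operator

$$f^{\rm loc}=f_e(\omega)+f_o(\omega)\frac{\varepsilon_k+\Phi}\omega,\qquad\|f^{\rm loc}\|_k^2=\frac12\sum_\pm\overline{\Big(1\pm\frac{\varepsilon_k}\omega\Big)|f(\pm\omega)|^2}.\tag{20}$$

Suppose that $f$ is smooth and that $f'$ equals a single constant outside a compact set. I claim that for any real periodic $v$

$$\|f(H+v)-f^{\rm loc}\|_k^2\le C_f\,(A_k+\overline{v^2}).\tag{21}$$

To prove this, associate to a pair of periodic spinors $w=(w^+,w^-)$ the wave function $\mathcal Jw=e^{ikr}(w^++(-1)^rw^-)$. The map $\mathcal J$ has norm at most $\sqrt2$, and

$$H\mathcal J=\mathcal J\left[\mathsf H(\boldsymbol n_r)+\begin{pmatrix}\hat\varepsilon&0\\0&-\hat\varepsilon\end{pmatrix}\right],\qquad\mathsf H(\boldsymbol n)=\begin{pmatrix}\varepsilon_k&\boldsymbol n\cdot\boldsymbol\sigma\\\boldsymbol n\cdot\boldsymbol\sigma&-\varepsilon_k\end{pmatrix}.$$

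Here $\hat\varepsilon$ is the Fourier multiplier $\varepsilon_{k+q}-\varepsilon_k$. With $\chi=(|\sigma\rangle,0)$ one has $\mathcal Jf(\mathsf H(\boldsymbol n_r))\chi=f^{\rm loc}\psi_{k\sigma}$.

Put $u_r(s)=e^{-is\mathsf H(\boldsymbol n_r)}\chi$ and $w_r=\sum_jp_ju_{r+j}$. Since $|u_r-u_{r'}|\le|s||\boldsymbol n_r-\boldsymbol n_{r'}|$, one has $\overline{|w-u|^2}\le A_k[u]\le s^2A_k$. Moreover $(i\partial_s-H-v)\mathcal Jw$ is the image under $\mathcal J$ of

$$\sum_jp_j\,[\mathsf H(\boldsymbol n_{r+j})-\mathsf H(\boldsymbol n_r)]u_{r+j}-\mathrm{diag}(\hat\varepsilon,-\hat\varepsilon)\,w-vw.$$

The mean squares of these three terms are at most $A_k$, $Cs^2A_k$ and $\overline{v^2}$. For the second I have used $(\varepsilon_{k+q}-\varepsilon_k)^2\hat p_q^2\le C(1-\hat p_q)$, which follows from (15). Duhamel's formula now bounds the root mean square of $e^{-is(H+v)}\psi_{k\sigma}-\mathcal Ju(s)$ by

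$$C|s|(1+|s|)\,(A_k+\overline{v^2})^{1/2}.$$

Finally, $f(\lambda)$ is an affine function plus $\int ds\,\phi(s)(1-e^{-is\lambda})/is$, with $\phi$ rapidly decreasing. The affine part has an error proportional to $v$. Integration over $s$ proves (21).

I apply this, with $v=0$ and $k\in X_s$, to three functions:

$$f_1=\frac{(|\lambda|-E_k)e^{i\varphi(\lambda)}}{\sqrt{2E_k}},\qquad f_2=(\mu-|\lambda|)_+^{1/2},\qquad g=\min\big(1,100(0.73-|\lambda|)_+\big).$$

The phase $\varphi$ equals $\pi$ for $\lambda\le-1/2$, vanishes for $\lambda\ge1/2$, and is linear in between. Its purpose is to give $f_1$ equal slopes at $\pm\infty$. Note that $T_k=\|f_1(H)\|_k^2$ and $B_k=\|f_2(H)\|_k^2$.

All three functions are affine on each of the half-lines $\pm\lambda\ge0.73$. Convolution with a sufficiently narrow even bump changes them only on $|\lambda|\le0.8$, and by at most a prescribed $\eta$, uniformly in $k$ and $\mu$. The resulting change of $f(H)$ is controlled by (13). The change of $f^{\rm loc}$ is confined to $|\varepsilon_k|\le0.8$ and $M_r\le0.8$. With $W=\rho_0\overline{(M-1)^2}$, equations (19) and (21) therefore give

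$$\int_{X_s}dk\,\|f(H)-f^{\rm loc}\|_k^2\le C\eta^2(T+W)+\frac{C_{\eta,R}\,T}{\ln(1/\kappa)},\qquad f=f_1,f_2,g.\tag{22}$$

First take $R=2$, $\kappa=1/4$ and $f=f_1$. Since $|\omega-E_k|\ge|M-1|/(1+2|\varepsilon_k|)$, the integral of $\|f_1^{\rm loc}\|_k^2$ over $X_s$ is at least $cW$. By (22) it is at most $C_\eta T+C\eta^2W$. A small fixed $\eta$ gives

$$W\le CT.\tag{23}$$

Consequently the left side of (22) is $o(T)$. The integrals of $\|f(H)\|_k^2$ are at most $CT$, so they differ by $o(T)$ from those of $\|f^{\rm loc}\|_k^2$. Using (16), whose error here is at most $C_{R,\kappa}W/\ln t$, I find

$$T_s-B_s=\rho_0\int_{-R}^Rd\varepsilon\;\overline{\frac{(\omega-E)^2}{2E}-(\mu-\omega)_+}\;+o(T).$$

Over the whole line, the integral of $(\omega-E)^2/2E$ vanishes at $M=1$. Its derivative is $M\int d\varepsilon\,(1/E-1/\omega)=2M\ln M$. The full integral is thus $V_\mu(M)$. For $M\le2$ the omitted tails are at most $C(M-1)^2/R^2$, and for $M\ge2$ the integrand increases with $M$. Hence

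$$T_s-B_s\ge\rho_0\,\overline{V_\mu(\min(M,2))}-o(T).\tag{24}$$

### Fast Electrons

No local approximation is available in $X_f$. I first show that the low-lying states of $H$ hardly mix this region with the others:

$$\|[X_f,g(H)]\|^2=o(T).\tag{25}$$

By (13), $\|[X_h,g(H)]\|^2\le4\,\mathrm{Tr}X_h\Pi\le CT/R$. It remains to estimate

$$\|[X_s,g(H)]\|^2=2\int_{X_s}dk\,\|(1-X_s)g(H)\|_k^2.$$

By (22), $g(H)$ may be replaced here by $g^{\rm loc}=g(\omega)$, which vanishes unless $|\varepsilon_k|\le1$. The momenta with $\ell_k>\kappa t/2$ form one shell and contribute at most $C\,\overline{(M-1)^2}/t=o(T)$. For the other momenta and large $t$, (15) shows that $k+q\in X_s$ whenever $|q|\le c/\ell_k$. Their integrand is therefore at most $CA_k[g(\omega)]\le CA_k$, because $g(\omega)$ is a Lipschitz function of $\boldsymbol n$. Equation (19) completes the proof of (25).

Now $g(H)$ is the average of $P=P_+$ over $\theta\in[0.72,0.73]$. Write $X=X_f$. In an eigenbasis of $H$, with sums normalized as in Tr, the average of $\|[X,P]\|^2$ is

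$$\sum_{ij}|X_{ij}|^2\,|g(\lambda_i)-g(\lambda_j)|\le\|[X,g(H)]\|\,(2\,\mathrm{Tr}\,\Pi)^{1/2}=o(T),$$

by the Cauchy–Schwarz inequality. I fix a $\theta$ in this interval for which $\|[X,P]\|^2=o(T)$.

In (14) I drop $\|a\|_k^2$ and replace $\Phi$, in the definition of $b$ only, by $\hat\Phi=\Phi/M$. Where $M=0$ any unit field may be taken, so that $\hat\Phi^2=1$. The replacement costs $o(T)$, because the left side of (14) is at most $51T$ and

$$\|(\Phi-\hat\Phi)K^{-1/2}X\|^2\le|X_f|\,\overline{(M-1)^2}\le C_{R,\kappa}W/\ln t.$$

With $Y=XD^2X$ and $Z=XNX$, expanding the square gives

$$\begin{aligned}T_f+\mathrm{Tr}X|H|P+o(T)&\ge\tfrac12\mathrm{Tr}K(Y+Z)+\tfrac12\mathrm{Tr}XK^{-1}-\mathrm{Re}\,\mathrm{Tr}\,\hat\Phi DX\\&\ge\mathrm{Tr}\sqrt{Y+Z}-\mathrm{Tr}\sqrt Y\\&=\tfrac12\int_0^1ds\,\mathrm{Tr}\,Z(Y+sZ)^{-1/2}.\end{aligned}\tag{26}$$

The second line uses $\|K^{1/2}\sqrt{Y+Z}-K^{-1/2}X\|^2\ge0$ and $|\mathrm{Tr}\,\hat\Phi DX|\le\mathrm{Tr}|DX|$. In the third line the inverse is taken on the range of $Y+sZ$, which contains that of $Z$.

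Next I use the tangent inequality $u^{-1/2}\ge3/(2\zeta)-u/(2\zeta^3)$, with $\zeta^2=\frac14+\frac s2$. Put $\mu_*=\sqrt3-1$, so that $\int_0^1ds/\zeta=2\mu_*$. The last line of (26) is then at least

$$\tfrac32\mu_*\mathrm{Tr}Z-\mathrm{Tr}\,Z\mathcal O,\qquad\mathcal O=c_1D^2+c_2N,\qquad c_1=\int_0^1\frac{ds}{4\zeta^3},\quad c_2=\int_0^1\frac{s\,ds}{4\zeta^3}.\tag{27}$$

One has $c_1/4+c_2/2=\mu_*/2$. Also $c_2\le c_1/2$, because $\zeta^{-3}$ decreases with $s$. From $\Gamma_+P=0$ and $\Gamma_-^2=1-P_-$ it follows that

$$P\mathcal OP=\frac{c_1}4P(1-P_-)P+\frac{c_2}2P(1+P_-)P\le\frac{\mu_*}2P.\tag{28}$$

Time reversal gives $\mathrm{Tr}Z=\mathrm{Tr}XP$ and $\mathrm{Tr}Z\mathcal O=\|\mathcal O^{1/2}XP\|^2$. Split $XP=PXP+(1-P)XP$. The first part has squared norm at most $\mathrm{Tr}XP\le50T$, and the second has squared norm $o(T)$. Since $0\le\mathcal O\le C$, (28) gives $\mathrm{Tr}Z\mathcal O\le\frac12\mu_*\mathrm{Tr}XP+o(T)$. Therefore

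$$T_f\ge\mathrm{Tr}\,X(\mu_*-|H|)P-o(T)\ge\frac{\mu_*}{0.72}B_f-o(T),\tag{29}$$

where I have used $\mu\le0.72\le\theta<\mu_*$. A fast carrier thus costs at least $\mu_*=0.732\ldots$, which exceeds $1/\sqrt2=0.707\ldots$.

Equation (29) gives $T_f-B_f\ge0.01\,T_f-o(T)$, and (13) gives $B_h\le50T/R$. Adding (24) and using the second inequality of (18) proves (11), since $R$ and $\kappa$ no longer appear.

## THE DOPED GROUND STATE

By particle–hole symmetry it suffices to take $\delta\ge0$. The potential $V_\mu$ is that of a uniform superconductor in a Zeeman field [10]. It satisfies $V_\mu(0)=\frac12-\mu^2$, $V_\mu(1)=0$, and

$$V_\mu'(M)=\begin{cases}2M\ln\big(\mu+\sqrt{\mu^2-M^2}\big),&M<\mu,\\2M\ln M,&M>\mu.\end{cases}$$

At $\mu_c=1/\sqrt2$ it rises from zero, has a single maximum, returns to zero at $M=1$, and rises again. Both zeros are quadratic, so

$$V_{\mu_c}(\min(M,2))\ge c\,\min(M,|M-1|,1)^2.\tag{30}$$

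### Energy

By (11) and (30), $B\le(1+\eta)T$ at $\mu=\mu_c$. As a function of $\mu$, $B$ is convex and vanishes at zero. Hence $B\le(1-\eta)T$ at $\mu=(1-2\eta)\mu_c$, and (8) gives

$$e[\gamma]-e_N\ge(1-2\eta)\mu_c\delta+\eta T.$$

After renaming $\eta$ this is (6). Equality in (6) requires $T=0$, so that $\boldsymbol n$ is a constant unit vector by (18) and (23). Equality in (8) then forces $\gamma$ to be the projection on the lower band, which is a Néel state.

For the upper bound let $e_0=-\int dk\,|\varepsilon_k|$. Equation (9) at $\boldsymbol m=0$ and $\mu=0$ gives $e_0-e_N=\rho_0(\frac12+o(1))$, by (10) and dominated convergence. For fixed $z>0$ the paramagnet has Fermi energy $z/\sqrt2+o(1)$. Its interaction energy $U\delta^2/4$ is $o(\rho_0)$, so its total energy is

$$e_P(z)=e_N+\tfrac12(1+z^2)\rho_0+o(\rho_0).\tag{31}$$

For $z<1$, cut the lattice into wide strips. Fill a fraction $z$ of the area with the restriction of the paramagnet of doping $\delta_c$, and the rest with the restriction of a Néel state. Only the cut bonds change the energy, and their contribution vanishes as the strips become wider. For irrational $z$ one takes rational approximations and adjusts the paramagnetic density. Thus $e(\delta)\le(1-z)e_N+ze_P(1)$. Together with (6) this proves the first line of (7).

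For fixed $z>1$, let $U'$ be the coupling whose gap is $z$, and take $\mu=z/\sqrt2$. Primes will refer to $U'$. By (4) and (10),

$$F_\mu=F_\mu'+\rho_0(\ln z+o(1))\,\overline{M^2},\qquad e_N'=e_0-\tfrac12z^2\rho_0+o(\rho_0).$$

Equation (11) gives $T'-B'\ge-o(1)\,T'$. Also $B'\le T'/2+C_z\rho_0$, by (13) at high energy and the trivial bound $B'_k\le\mu$ at low energy. Together these imply $F_\mu'\ge e_N'-o(\rho_0)$. Since $\mu\delta=z^2\rho_0$, (8) becomes

$$e[\gamma]\ge e_P(z)+\rho_0(\ln z+o(1))\,\overline{M^2}-o(\rho_0).\tag{32}$$

This proves the second line of (7), and statement II for $z>1$.

### Spatial Structure

Let $0<z\le1$ and $e[\gamma]-e_N=(\mu_c+o(1))\delta$. Equation (8) at $\mu=0$ gives $T\le\delta$. The error in (11) is therefore $o(\delta)$, however small $\delta$ is. For $0\le\mu\le0.72$ one obtains

$$(\mu_c-\mu)\delta+o(\delta)\ge\rho_0\,\overline{V_\mu(\min(M,2))}+cG+\overline{v^2}/U.\tag{33}$$

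At $\mu=\mu_c$ all three terms on the right are nonnegative, so each is $o(\delta)$. With (30) this gives the first part of (a). It also gives (b), because $\overline{|\boldsymbol n_{r+j}-\boldsymbol n_r|^2}\le4tG$ for $|j|\le t$.

Let $\nu$ be the fraction of sites with $M<1/2$. The function $I_\mu$ is Lipschitz, with $I_\mu(0)=\mu^2$. Hence $I_\mu(M)-\mu^2\mathbf 1_{M<1/2}$ is bounded in modulus by $C\min(M,|M-1|)$. It vanishes unless $M<0.72$, and by (23) such sites have fraction at most $Cz$. The Cauchy–Schwarz inequality then gives $\overline{I_\mu(M)}=\mu^2\nu+o(z)$, and (33) implies

$$(\mu_c-\mu)\big[\delta-(\mu_c+\mu)\rho_0\nu\big]\ge-o(\delta).$$

Take fixed values of $\mu$ on either side of $\mu_c$, and then let them approach $\mu_c$. This gives $\nu=z(1+o(1))$ and completes (a).

For (c), suppose that along a sequence $t\to\infty$ some fixed open interval in $[-1,1]$ contains no spectrum of $H+v$. Choose a smooth $f\ne0$ supported in it, so that $f(H+v)=0$. With $R=2$, equations (19), (21) and (33) give

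$$\int_{X_s}dk\,\|f^{\rm loc}\|_k^2\le C_f\,\frac{\delta}{\ln(1/\kappa)}+o(\delta).$$

At $M=0$ the expression averaged in (20) equals $|f(\varepsilon_k)|^2$. By continuity it is bounded below for $M$ less than a small constant and $\varepsilon_k$ in a suitable subinterval. By (a) such sites have fraction $z(1+o(1))$. Equation (16) then bounds the same integral from below by $c_f\delta$ for large $t$, with $c_f$ independent of $\kappa$. For small $\kappa$ this is a contradiction, and statement II is proved.

These results have three limitations. First, they concern the saddle point. Corrections beyond Hartree–Fock theory matter for the gap even at weak coupling [11], and they are not treated here. Second, I have not estimated how small $U$ must be. The small parameter is only $1/\ln\xi\sim\sqrt{U/t}$, so there is no conflict with the stripes found at moderate coupling [3,7]. Third, leading order does not fix the size and shape of the paramagnetic regions or the relative orientation of the Néel domains. An array of metallic strips carrying many carriers per unit length is not distinguished from macroscopic phase separation, and modulations or gaps of size $o(\Delta)$ remain possible.

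## GENERALIZATIONS

### Pairing and the Attractive Model

In a general quasi-free state an anomalous average adds $U\,\overline{|\langle a_{r\downarrow}a_{r\uparrow}\rangle|^2}\ge0$ to (2), while $0\le\gamma\le1$ still holds [4]. Statement I and the conclusions about the fields therefore remain valid when the particle–particle fields of the $SU(2)\times SU(2)$ formulation of [1] are included.

The transformation $a_{r\downarrow}\to(-1)^ra_{r\downarrow}^\dagger$ preserves this class of states. It changes the sign of $U$, turns the doping into a spin polarization, and turns $\mu$ into a Zeeman energy. In mean-field theory of the half-filled attractive model, the uniform BCS state and its symmetry partners are thus the only ground states up to a Zeeman energy $(2^{-1/2}-o(1))\Delta$. At any larger fixed multiple of $\Delta$, (32) shows that the root mean square of the order parameter is $o(\Delta)$. The Chandrasekhar–Clogston limit [10] is therefore asymptotically exact here, even when all inhomogeneous states of Fulde–Ferrell–Larkin–Ovchinnikov type [12] are allowed.
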